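\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cd}{\rightharpoonup}
\newcommand{\cds}{\overset{*}{\rightharpoonup}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal $H$-compactness via pointwise convergence]{$H$-compactness for nonlocal elliptic-type problems via pointwise convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $H$-compactness theorem of Fern\'andez Bonder, Ritorto and Salort for operators of fractional $p$-Laplace type, by passing to the limit in the fluxes directly from the almost everywhere convergence of the solutions.
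\end{abstract}

\maketitle

\section{Introduction}

The notions of $G$-convergence, due to Spagnolo \cite{Sp}, and of $H$-convergence, due to Murat and Tartar \cite{MT}, describe the limit of the equations
$$
-\operatorname{div}(A_n\nabla u_n)=f,\qquad u_n\in H^1_0(\Omega),
$$
when the matrices $A_n$ are only known to be uniformly bounded and elliptic. The difficulty lies in the flux $A_n\nabla u_n$, in which both factors may oscillate. The classical remedy is the div-curl lemma, combined with Tartar's oscillating test functions.

The nonlocal counterpart of these equations is
\begin{equation}\label{intro}
\begin{cases}
\LL_{a_n}u_n=f&\text{in }\Omega,\\
u_n=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\end{equation}
where $0<s<1<p<\infty$,
$$
\LL_a u(x)=\text{p.v.}\int_{\R^N}a(x,y)\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
$$
and the kernels $a_n$ are symmetric and take values in a fixed interval $[\lambda,\Lambda]\subset(0,\infty)$. Fern\'andez Bonder, Ritorto and Salort \cite[Theorem 4.6]{FRS} proved that, on any open set $\Omega$ of finite measure, a subsequence of $\{\LL_{a_n}\}_{n\in\N}$ $H$-converges to an operator of the same form. They followed Tartar's method. This required a nonlocal div-curl lemma and, to construct the test functions, a compactness theorem for monotone operators.

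Bellido and Evgrafov \cite{BE} then showed that the $H$-limit is given by the weak-$*$ limit of the kernels, so that the bounds $\lambda$ and $\Lambda$ are preserved. A related linear problem had been treated by Andr\'es and Mu\~noz \cite{AM}. The argument of \cite{BE} takes the compactness theorem of \cite{FRS} as an input. For periodic and random kernels, Kassmann, Piatnitski and Zhizhina \cite{KPZ} obtained the convergence of the solutions by direct methods. One of their proofs, written out for $p=2$, passes to the limit in the weak formulation after splitting $\R^N\times\R^N$ into three regions. See \cite{BMPS} for a recent account of the periodic quadratic case.

The closest earlier work, and the simplest independent proof of $H$-compactness that we know of, is due to Mu\~noz \cite{Mu}. It concerns smooth bounded domains and a variant of the singular weight, and it has three stages. First, the Dirichlet principle and a Fatou lemma for varying measures give the convergence of the energies. Next, quantitative monotonicity inequalities and a nonlocal integration by parts give the strong convergence of the solutions. Finally, the convergence of the fluxes is deduced from the strong convergence. The last two stages treat $p\ge2$ and $p<2$ separately.

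The aim of this note is to show that one can begin with the fluxes, and that nothing else is then needed. By the compact embedding, a subsequence of the solutions of \eqref{intro} converges almost everywhere. Hence so do the differences $u_n(x)-u_n(y)$, and any continuous function of them. The flux is therefore the product of a weakly-$*$ convergent factor and a factor that converges almost everywhere and is bounded in $L^{p'}$. Such a product converges weakly to the product of the limits. This one step gives both the limit flux and the limit equation, for every $p$ at once. It uses no div-curl lemma, oscillating test functions, convergence of energies or strong convergence in the energy space. Monotonicity serves only for the uniqueness of solutions.

Only the shortcut is claimed here, and its ingredients are known. The identification of the limit kernel is from \cite{BE}. The almost everywhere convergence of the differences appears in \cite{BE, Mu}, where it is used to bound the energy from below. Passing to the limit in a nonlinear equation through almost everywhere convergence is a classical technique, see \cite{Li, BM}, and it is routine for the fractional $p$-Laplacian with a fixed kernel.

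\subsection*{Organization of the paper}
Section \ref{sec.prel} fixes the setting. The proof of the compactness theorem consists of the lemma in Section \ref{sec.prod} and its application in Section \ref{sec.H}. In Section \ref{sec.Gamma}, which is not needed for that proof, we recover the $\Gamma$-convergence result of \cite{FRS} and the strong convergence found in \cite{Mu}. An appendix proves the standard embedding theorem, so that the note relies only on basic measure theory and functional analysis.

\section{Preliminaries and notation}\label{sec.prel}

Throughout, $0<s<1<p<\infty$, $p'=p/(p-1)$, and $\Omega\subset\R^N$ is a nonempty open set of finite measure. Double integrals are taken over $\R^{2N}=\R^N\times\R^N$ with respect to Lebesgue measure. We write $\Phi(t)=|t|^{p-2}t$, with $\Phi(0)=0$. This function is continuous and strictly increasing on $\R$.

\subsection{The space $W^{s,p}_0(\Omega)$ and its dual}
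The nonlocal gradient and the Gagliardo seminorm of a function $u$ are
$$
Du(x,y)=\frac{u(x)-u(y)}{|x-y|^{\frac Np+s}},\qquad [u]=\|Du\|_{L^p(\R^{2N})}.
$$
The space $W^{s,p}(\R^N)$ consists of the $u\in L^p(\R^N)$ with $[u]<\infty$, normed by $(\|u\|_p^p+[u]^p)^{1/p}$. The closure of $C_c^\infty(\Omega)$ in this space is $W^{s,p}_0(\Omega)$, and its elements vanish a.e.\ outside $\Omega$. We need the fractional Poincar\'e inequality and Rellich theorem, which are proved in the appendix.

\begin{prop}\label{rellich}
There is a constant $C$ such that $\|v\|_p\le C[v]$ for all $v\in W^{s,p}_0(\Omega)$. If $v_n\cd v$ weakly in $W^{s,p}_0(\Omega)$, then $v_n\to v$ in $L^p(\R^N)$.
\end{prop}

We may thus take $[\,\cdot\,]$ as the norm of $W^{s,p}_0(\Omega)$. This space is reflexive, because $D$ maps it isometrically onto a closed subspace of $L^p(\R^{2N})$. Its dual is denoted by $W^{-s,p'}(\Omega)$, with norm $\|\cdot\|_{-s,p'}$.

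\subsection{The operator $\LL_a$ and the Dirichlet problem}
For $0<\lambda\le\Lambda<\infty$, let
$$
\A_{\lambda,\Lambda}=\{a\in L^\infty(\R^{2N})\colon a(x,y)=a(y,x)\text{ and }\lambda\le a(x,y)\le\Lambda\text{ a.e.}\}.
$$
Each $a\in\A_{\lambda,\Lambda}$ defines an operator $\LL_a\colon W^{s,p}_0(\Omega)\to W^{-s,p'}(\Omega)$ by $\langle\LL_au,v\rangle=\frac12\iint a\,\Phi(Du)\,Dv$. So $u\in W^{s,p}_0(\Omega)$ is a weak solution of $\LL_au=f$ when
\begin{equation}\label{weak}
\frac12\iint a\,\Phi(Du)\,Dv=\langle f,v\rangle\qquad\text{for all }v\in W^{s,p}_0(\Omega).
\end{equation}
The function $a\,\Phi(Du)\in L^{p'}(\R^{2N})$ is called the flux.

\begin{prop}\label{wellposed}
For every $a\in\A_{\lambda,\Lambda}$ and $f\in W^{-s,p'}(\Omega)$, problem \eqref{weak} has exactly one solution.
\end{prop}

\begin{proof}
The functional $v\mapsto\frac1{2p}\iint a|Dv|^p-\langle f,v\rangle$ is convex, continuous and coercive on a reflexive space. It therefore has a minimizer, and its Euler--Lagrange equation is \eqref{weak}. If $u$ and $w$ are solutions, testing with $u-w$ gives
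$$
\iint a\,(\Phi(Du)-\Phi(Dw))(Du-Dw)=0.
$$
As $\Phi$ is strictly increasing, $Du=Dw$ a.e., and so $u=w$.
\end{proof}

\section{A lemma on products}\label{sec.prod}

The following lemma takes the place of the div-curl lemma. It is a variant of the classical fact that a bounded sequence in $L^{p'}$ which converges almost everywhere also converges weakly; see \cite[Chapter 1, Lemma 1.3]{Li}.

\begin{lema}\label{product}
Let $|a_n|\le\Lambda$ and $a_n\cds a$ in $L^\infty(\R^{2N})$. Let $\{g_n\}_{n\in\N}$ be bounded in $L^{p'}(\R^{2N})$ and converge a.e.\ to $g\in L^{p'}(\R^{2N})$. Then $a_ng_n\cd ag$ weakly in $L^{p'}(\R^{2N})$.
\end{lema}

\begin{proof}
Fix $\vp\in L^p(\R^{2N})$ and put $h_n=|g_n-g|$. Then
$$
\left|\iint(a_ng_n-ag)\vp\right|\le\left|\iint(a_n-a)g\vp\right|+\Lambda\iint h_n|\vp|.
$$
The first term on the right tends to $0$, since $g\vp\in L^1(\R^{2N})$. For the second, let $\ve>0$. At each point either $|\vp|\le\ve h_n^{p'-1}$ or $h_n\le(|\vp|/\ve)^{p-1}$, and hence
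$$
h_n|\vp|\le\ve h_n^{p'}+\min\{h_n|\vp|,\ \ve^{1-p}|\vp|^p\}.
$$
The integral of the minimum tends to $0$ by dominated convergence. Thus $\limsup_n\iint h_n|\vp|\le\ve\sup_n\|h_n\|_{p'}^{p'}$, and $\ve$ is arbitrary.
\end{proof}

\section{$H$-compactness for nonlocal operators}\label{sec.H}

We recall the notion of convergence studied in \cite{FRS}.

\begin{defi}
Let $\{a_n\}_{n\in\N}\subset\A_{\lambda,\Lambda}$, and let $a_0\in\A_{\lambda_0,\Lambda_0}$ for some $0<\lambda_0\le\Lambda_0<\infty$. The operators $\LL_{a_n}$ \emph{$H$-converge} to $\LL_{a_0}$ if, for every $f\in W^{-s,p'}(\Omega)$, the solutions of $\LL_{a_n}u_n=f$, $n\ge0$, satisfy
\begin{equation}\label{H}
\begin{aligned}
u_n&\cd u_0&&\text{weakly in }W^{s,p}_0(\Omega),\\
a_n\Phi(Du_n)&\cd a_0\Phi(Du_0)&&\text{weakly in }L^{p'}(\R^{2N}).
\end{aligned}
\end{equation}
\end{defi}

Here is the theorem of \cite{FRS}, together with the identification of the limit from \cite{BE}.

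\begin{teo}\label{main}
Let $\Omega\subset\R^N$ be open and of finite measure, and let $0<\lambda\le\Lambda<\infty$. Every sequence $\{a_n\}_{n\in\N}\subset\A_{\lambda,\Lambda}$ has a subsequence converging weakly-$*$ in $L^\infty(\R^{2N})$ to some $a_0\in\A_{\lambda,\Lambda}$. Along any such subsequence, $\LL_{a_n}$ $H$-converges to $\LL_{a_0}$.
\end{teo}

\begin{proof}
Since $L^1(\R^{2N})$ is separable, the Banach--Alaoglu theorem gives a subsequence, not relabeled, with $a_n\cds a_0$. Symmetry and the bounds $\lambda\le a_n\le\Lambda$ pass to weak-$*$ limits, so $a_0\in\A_{\lambda,\Lambda}$.

Fix $f\in W^{-s,p'}(\Omega)$ and let $\LL_{a_n}u_n=f$ for $n\ge0$. Testing with $u_n$ gives $\lambda[u_n]^p\le2\langle f,u_n\rangle$, whence
\begin{equation}\label{bound}
\|\Phi(Du_n)\|_{p'}=[u_n]^{p-1}\le2\lambda^{-1}\|f\|_{-s,p'}.
\end{equation}
By reflexivity and Proposition \ref{rellich}, every subsequence of $\{u_n\}_{n\in\N}$ has a further subsequence that converges to some $u\in W^{s,p}_0(\Omega)$, both weakly and a.e.\ in $\R^N$. Along it, $u_n(x)-u_n(y)\to u(x)-u(y)$ for a.e.\ $(x,y)$, and therefore
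$$
\Phi(Du_n)\to\Phi(Du)\qquad\text{a.e.\ in }\R^{2N}.
$$
By \eqref{bound} and Lemma \ref{product},
$$
a_n\Phi(Du_n)\cd a_0\Phi(Du)\qquad\text{weakly in }L^{p'}(\R^{2N}).
$$
In particular, for every $v\in W^{s,p}_0(\Omega)$,
$$
\langle f,v\rangle=\frac12\iint a_n\Phi(Du_n)\,Dv\longrightarrow\frac12\iint a_0\Phi(Du)\,Dv.
$$
So $\LL_{a_0}u=f$, and $u=u_0$ by uniqueness.

We have shown that every subsequence has a further subsequence satisfying \eqref{H}. Hence \eqref{H} holds along the whole sequence selected in the first paragraph, and that sequence does not depend on $f$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.6]{FRS} the upper bound for $a_0$ is printed as $\Lambda^{p'}/\lambda$. When this number is at least $\Lambda$, as it always is for $p=2$, Theorem \ref{main} contains that statement. When it is smaller than $\Lambda$, the printed bound cannot hold: for the constant sequence $a_n\equiv\Lambda$ and $f\ne0$, \eqref{H} forces $a_0=\Lambda$ a.e.\ on the set $\{Du_0\ne0\}$, which has positive measure. The discrepancy is only a slip in an exponent. The estimate in the proof of \cite[Proposition 4.7]{FRS} leads to $a_0^{p'-1}\le\Lambda^{p'}/\lambda$, that is, $a_0\le\Lambda(\Lambda/\lambda)^{p-1}$. The optimal bound $a_0\le\Lambda$ implies this for all values of the parameters.
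\end{remark}

\section{Gamma convergence and strong convergence}\label{sec.Gamma}

We close with two known complements, each of which now takes a few lines. For $n\ge0$ define $J_n\colon L^p(\Omega)\to[0,\infty]$ by
$$
J_n(v)=\frac1{2p}\iint a_n|Dv|^p\quad\text{if }v\in W^{s,p}_0(\Omega),\qquad J_n(v)=\infty\quad\text{otherwise}.
$$
By definition, $J_n$ $\Gamma$-converges to $J_0$ if two conditions hold for each $v\in L^p(\Omega)$: $J_0(v)\le\liminf_nJ_n(v_n)$ whenever $v_n\to v$ in $L^p(\Omega)$, and $J_n(v_n)\to J_0(v)$ for at least one such sequence. The next statement is \cite[Theorem 5.4]{FRS}. We prove it by the usual argument from the local theory, for which see \cite{DM}.

\begin{prop}
If $\{a_n\}_{n\in\N}\subset\A_{\lambda,\Lambda}$ and $\LL_{a_n}$ $H$-converges to $\LL_{a_0}$, then $J_n$ $\Gamma$-converges to $J_0$.
\end{prop}

\begin{proof}
Given $v\in W^{s,p}_0(\Omega)$, put $f=\LL_{a_0}v$ and solve $\LL_{a_n}u_n=f$. Then $u_n\cd v$ in $W^{s,p}_0(\Omega)$, so $u_n\to v$ in $L^p(\Omega)$ and
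$$
pJ_n(u_n)=\langle f,u_n\rangle\to\langle f,v\rangle=pJ_0(v).
$$
For $v\notin W^{s,p}_0(\Omega)$ the constant sequence serves. This proves the second condition.

For the first, let $v_n\to v$ in $L^p(\Omega)$ with $\liminf_nJ_n(v_n)<\infty$, and pass to a subsequence with bounded energies that realizes the lower limit. It is bounded in $W^{s,p}_0(\Omega)$, so $v$ belongs to this space and $v_n\cd v$ there. With $f$ and $u_n$ as above, convexity gives $J_n(v_n)\ge J_n(u_n)+\langle f,v_n-u_n\rangle$, and the right-hand side tends to $J_0(v)$.
\end{proof}

The strong convergence of the solutions, which in \cite{Mu} is a step towards $H$-convergence, is here a consequence of it.

\begin{corol}
Let $\{a_n\}_{n\in\N}\subset\A_{\lambda,\Lambda}$, $a_n\cds a_0$ and $f\in W^{-s,p'}(\Omega)$. Then the solutions of $\LL_{a_n}u_n=f$ satisfy $[u_n-u_0]\to0$.
\end{corol}

\begin{proof}
By Theorem \ref{main}, $u_n\cd u_0$. Arguing along subsequences, we may also assume that $u_n\to u_0$ a.e. Put $e_n=|Du_n|^p-|Du_0|^p$. Then
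$$
\iint a_ne_n=2\langle f,u_n\rangle-\iint a_n|Du_0|^p\longrightarrow2\langle f,u_0\rangle-\iint a_0|Du_0|^p=0.
$$
The negative part $e_n^-$ is dominated by $|Du_0|^p$ and tends to $0$ a.e. Hence
$$
\lambda\iint|e_n|\le\iint a_ne_n+2\Lambda\iint e_n^-\longrightarrow0.
$$
Thus $\|Du_n\|_p\to\|Du_0\|_p$. Since $Du_n\cd Du_0$ in the uniformly convex space $L^p(\R^{2N})$, the convergence is strong.
\end{proof}

\appendix

\section{Compactness of the fractional embedding}

The following standard averaging argument requires neither boundedness nor regularity of $\Omega$. Compare \cite[Theorem 7.1]{NPV}.

\begin{proof}[Proof of Proposition \ref{rellich}]
For $v\in W^{s,p}_0(\Omega)$ and $r>0$, let $M_rv(x)$ be the mean of $v$ over the ball $B_r(x)$. Jensen's inequality gives $|M_rv(x)|\le|B_r|^{-1/p}\|v\|_p$ and
$$
|v(x)-M_rv(x)|^p\le\frac1{|B_r|}\int_{B_r(x)}|v(x)-v(y)|^p\,dy\le\frac{r^{sp}}{|B_1|}\int_{\R^N}|Dv(x,y)|^p\,dy.
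$$
Since $v$ vanishes outside $\Omega$, it follows that
\begin{equation}\label{mean}
\|v\|_p\le|B_1|^{-1/p}r^s[v]+\|M_rv\|_{L^p(\Omega)}.
\end{equation}
If $r$ is chosen so that $|B_r|=2^p|\Omega|$, the last term is at most $\frac12\|v\|_p$. This proves the first assertion.

For the second we may assume that $v_n\cd0$. Fix $r>0$. The functions $M_rv_n$ are uniformly bounded. They tend to $0$ at every point $x$, because $v\mapsto M_rv(x)$ is a bounded linear functional. As $|\Omega|<\infty$, they tend to $0$ in $L^p(\Omega)$. By \eqref{mean},
$$
\limsup_{n\to\infty}\|v_n\|_p\le|B_1|^{-1/p}r^s\sup_n[v_n],
$$
and we let $r\to0$.
\end{proof}

\end{document}
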